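\documentclass[amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Dt}{\delta t}
\newcommand{\Dl}{\delta\lambda}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Minimal Work of Abrupt Holographic Quenches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least work needed to switch on a relevant coupling $\Dl$
within a short time $\Dt$ in a $d$-dimensional holographic CFT. The full
Einstein equations yield an inequality between $\Dl$, $\Dt$ and the final
energy which holds for every homogeneous protocol, at any rate and amplitude.
For operators of dimension $\frac d2<\Delta<d$, it turns the known scaling
$\Dl^2/\Dt^{2\Delta-d}$ into a lower bound that no protocol can evade. We find
the sharp coefficient and a profile which attains it. We also show that the
linearized formula for the work holds with an error bound that is uniform in
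the protocol. For sources which start as $t^\kappa$, this extends its validity
from $\kappa>\Delta-\frac d2+\frac12$ to the optimal range
$\kappa>\Delta-\frac d2$.
\end{abstract}

\maketitle

Experiments with cold atoms can change a coupling of an isolated quantum system
on a chosen time scale and follow the ensuing evolution \cite{exp}. Theory often
idealizes the change as instantaneous \cite{cc}. In a continuum field theory
this idealization can cost infinite energy, and so one would like to know how
cheaply a coupling can be changed in a given finite time.

At strong coupling, the gauge/gravity duality \cite{mald} makes this a question
about Einstein's equations with time-dependent boundary conditions. These have
been solved numerically \cite{cy}, and as an expansion in the amplitude of a
marginal source \cite{bm}. For a relevant operator of dimension $\Delta$, the
numerical studies \cite{blm} indicated that the work done by a quench of
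amplitude $\Dl$ and short duration $\Dt$ scales as $\Dl^2/\Dt^{2\Delta-d}$.

Buchel, Myers and van Niekerk \cite{bmv} explained this scaling by observing
that the bulk equations linearize when a fixed profile $\lambda(t/\Dt)$ is
compressed in time. For sources which start as $t^\kappa$, they found a finite
linearized work when $\kappa>\Delta-\frac d2$, but reported that backreaction is
negligible only when $\kappa>\Delta-\frac d2+\frac12$. The scaling was later
found for free fields and extended to general CFT's by conformal perturbation
theory \cite{dgm,bermil,ds}. In particular, \cite{ds} expresses the leading term
as a spectral integral. These arguments hold the profile fixed. They do not
constrain a protocol whose shape is adapted to $\Dt$, for example one with large
overshoots or rapid oscillations. Such a protocol need not be perturbative, and
it might recover the injected energy, as shortcuts to adiabaticity do in other
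systems \cite{sta}.

In this Letter, we show that this cannot happen, and we obtain three results in
the nonlinear theory. The first is an explicit inequality, eq.~\eqref{exact},
valid at all rates and amplitudes. The second is eq.~\eqref{uniform}, which
bounds the error of the linearized work uniformly in the profile and reaches all
$\kappa>\Delta-\frac d2$. Together they give the third: starting from the vacuum
with $\frac d2<\Delta<d$, the least work over all protocols is
\begin{equation}
\inf\Delta\mathcal E=\frac{(d-1)(2\Delta-d)}{16\pi G_N}
\left(\frac2{\Dt}\right)^{2\Delta-d}\Dl^2\,\bigl[1+O(g^\gamma)\bigr]
\quad\text{as}\quad
g\equiv|\Dl|\left(\frac{\Dt}2\right)^{d-\Delta}\to0\,.
\label{main}
\end{equation}
The exponent $\gamma>0$ is specified below. The small parameter $g$ involves
only the final coupling, so nothing is assumed about the size of $\lambda(t)$
during the quench.

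By a protocol we mean any smooth function $\lambda(t)$ which vanishes for
$t\le0$ and equals $\Dl$ for $t\ge\Dt$. The initial state is the vacuum or a
thermal state of the CFT. Two light rays in the bulk are important. One leaves
the boundary at $t=0$ and is the front of the disturbance. The other reaches the
boundary at $t=\Dt$, and we call it the last ray. Our lower bound applies to
every solution which is regular in the triangle they enclose, that is, whenever
no singularity becomes visible during the quench. The idea is that the last ray
crosses the front close to the boundary. The scalar must therefore climb from
zero to its final profile over a short distance, and this costs an energy which
can be bounded on that one ray.

Let $d\ge2$, $a=d-\Delta$ and $\nu=\Delta-\frac d2$, so that $2a+2\nu=d$. With
unit AdS radius, the bulk action is
\begin{equation}
I=\frac1{16\pi G_N}\int\dd^{d+1}x\sqrt{-\det g_{\mu\nu}}\,
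\Bigl[R+(d-1)\bigl(d\,U(\phi)-(\partial\phi)^2\bigr)\Bigr]\,,\qquad
U=1+\frac{a\Delta}d\,\phi^2+O(\phi^3)\,,
\end{equation}
with $U$ smooth. Near the boundary $\phi\simeq\lambda(t)\,r^{-a}$, where $r$ is
the area radius. (The source $p_0$ of \cite{bmv} is $\sqrt{2(d-1)}\,\lambda$.)
We impose the usual condition for positive energy \cite{bt}, namely that there
is a positive $C^2$ superpotential $W$, defined for all $\phi$, with
\begin{equation}
U=W^2-\frac1d\,W_\phi^2\,,\qquad W(0)=1\,,\quad W_\phi(0)=0\,,\quad
W_{\phi\phi}=a+O(|\phi|^\gamma)
\label{super}
\end{equation}
for some $0<\gamma\le1$. Subscripts $\phi$, $u$ and $v$ denote derivatives. We
write $\beta=W_\phi/W$. Constants $C$, and those implied by $O(\cdot)$, depend
only on $d$ and $W$ unless stated otherwise.

For $\frac d2<\Delta<d$, condition \eqref{super} holds whenever
$U\le P\equiv1+\frac d4\phi^2$, which includes a pure mass term. To see this
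(compare \cite{fhr}), solve $W_\phi=\sqrt{d(W^2-U)}$ with $W=P$ at a small
$\phi_1>0$. Since $P^2-P_\phi^2/d>U$ for $\phi\ne0$, the solution stays above
$P$ and exists for all $\phi>\phi_1$. For $\phi<\phi_1$, the function
$b=2(W-1)/\phi^2$ obeys $\phi\,b_\phi=2\sqrt{d\,b-a\Delta+O(\phi)}-2b$. As
$\phi\to0$ it flows from $\frac d2$ to the fixed point $b=a$, whose exponent is
$2\nu/a$. Using $W_{\phi\phi}=d\,W-d\,U_\phi/(2W_\phi)$, we get
eq.~\eqref{super} for any $\gamma<\min(1,2\nu/a)$. Negative $\phi$ is treated in
the same way.

For a homogeneous and isotropic quench, we may write the metric as
\begin{equation}
\dd s^2=-\Omega^2\,\dd u\,\dd v+r^2\,\dd\vec x^{\,2}\,,\qquad
u=t+w\,,\quad v=t-w\,.
\end{equation}
The boundary is at $w=0$, where $t$ is the time of the field theory. Pure AdS
has $\Omega=r=1/w$. Lines of constant $u$ are outgoing rays, moving towards the
boundary. The front is $v=0$ and the last ray is $u=\Dt$. The field equations
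are
\begin{gather}
\partial_v\frac{r_v}{\Omega^2}=-\frac{r\,\phi_v^2}{\Omega^2}\,,\qquad
\partial_u\frac{r_u}{\Omega^2}=-\frac{r\,\phi_u^2}{\Omega^2}\,,
\label{ray}\\
\Box\ln r=d\,U\,,\qquad \Box\phi=-\frac d2\,U_\phi\,,
\label{wave}
\end{gather}
where $\Box A=-4\Omega^{-2}\bigl[A_{uv}+\frac{d-1}{2r}(r_uA_v+r_vA_u)\bigr]$.
The one remaining Einstein equation follows from the Bianchi identity. Define
\begin{equation}
z=\frac1r\,,\qquad f=(\nabla\ln r)^2=-\frac{4r_ur_v}{r^2\Omega^2}\,,\qquad
e^{\chi}=\frac{2r_v}{\Omega^2}\,.
\end{equation}
Both $2r_v/\Omega^2$ and $-2r_u/\Omega^2$ tend to $1$ at the boundary. Every
point of the triangle is joined to the boundary by an outgoing ray in its future
and an ingoing ray in its past. Hence eq.~\eqref{ray} shows that both quantities
are at least $1$ throughout the triangle. It follows that $f>0$, $\chi\ge0$ and
\begin{equation}
0<2z_u=fe^{-\chi}\le f\,,\qquad 0<-2z_v\le f\,.
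\label{delay}
\end{equation}
We may thus use $y=\ln r$ as a parameter on each outgoing ray. With a prime for
$\dd/\dd y$ along the ray, the first equations of \eqref{ray} and \eqref{wave}
become
\begin{equation}
\chi'=-\phi'^2\,,\qquad f'=d\,(U-f)-f\phi'^2\,.
\label{radial}
\end{equation}

Now consider the mass function
\begin{equation}
m=r^d\left(1-\frac f{W^2}\right).
\end{equation}
It is related to the renormalized Hawking masses of \cite{hw,dw}, the second of
which is monotonic for weak fields. With the present choice no smallness is
needed. Indeed, eqs.~\eqref{super} and \eqref{radial} give
$f'/W^2=d\,m/r^d-\beta^2-f\phi'^2/W^2$, and therefore
\begin{equation}
m'=(r^d-m)\,Y^2+m\,\beta^2\,,\qquad Y\equiv\phi'+\beta(\phi)\,.
\label{mono}
\end{equation}
On the front, $\phi=0$ and $f=1-m_iz^d$, where $m_i\ge0$ is the mass parameter
of the initial state. Since eq.~\eqref{mono} is linear in $m$ with source
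$r^dY^2$, it preserves $m\ge0$. Also $m<r^d$ because $f>0$. Hence $m$ is
nondecreasing on every outgoing ray.

Let $m_f$ be the boundary value of $m$ on the last ray, or on any later one.
When the source is constant, the energy density renormalized with the
counterterm $W$ is $\frac{d-1}{8\pi G_N}\lim r^d(W-\sqrt f)$ \cite{ren}. The
work per unit volume is thus
\begin{equation}
\Delta\mathcal E=\frac{d-1}{16\pi G_N}\,(m_f-m_i)\,.
\label{work}
\end{equation}
Any other scheme adds a function of $\Dl$ alone, independent of $\Dt$ and of the
profile.

Next we locate the point where the last ray crosses the front. On the front
$f\le1$, so eq.~\eqref{delay} gives $z_u\le\frac12$. Since $z=0$ at $u=0$, the
crossing occurs at
\begin{equation}
z\le\Dt/2\,.
\label{depth}
\end{equation}
This is a gravitational time delay in the spirit of \cite{gw}. It is the only
information about earlier times that we need.

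Either $m_f\ge(2/\Dt)^d$, which is already a lower bound, or $r^d>m_f$ on the
whole of the last ray beyond the crossing. In the second case,
eq.~\eqref{mono} gives $m_f-m_i\ge\int(r^d-m_f)\,Y^2\,\dd y$. By the
Cauchy--Schwarz inequality and eq.~\eqref{depth}, for $c=0$ or $c=a$,
\begin{equation}
\left(\int r^c\,|Y|\,\dd y\right)^2\le(m_f-m_i)\,\mathcal I_{d-2c}\,,\qquad
\mathcal I_b\equiv\int_0^{\Dt/2}\frac{z^{b-1}\,\dd z}{1-m_fz^d}\,.
\label{cs}
\end{equation}
Put $\phi_*^2=(m_f-m_i)\,\mathcal I_d$, and suppose that $\phi\beta>0$ for
$0<|\phi|\le\phi_*$. For a relevant operator this is automatic when $\phi_*$ is
small, and it holds for all $\phi_*$ with the superpotentials constructed above.
Then $|\phi|'\le|Y|$ in this range, so eq.~\eqref{cs} with $c=0$ shows that
$|\phi|\le\phi_*$ on the last ray. Introduce
\begin{equation}
\Lambda(\phi)=\phi\,\exp\int_0^\phi
\left(\frac a{\beta(\psi)}-\frac1\psi\right)\dd\psi\,,\qquad
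K=\max_{|\phi|\le\phi_*}\Lambda_\phi\,.
\end{equation}
Because $\beta\Lambda_\phi=a\Lambda$, we have
$(r^a\Lambda)'=r^a\Lambda_\phi Y$. The running coupling $r^a\Lambda$ vanishes at
the front and equals $\Dl$ at the boundary. Hence eq.~\eqref{cs} with $c=a$
gives our first result: every protocol with $m_f<(2/\Dt)^d$ satisfies
\begin{equation}
\Dl^2\le K^2\,(m_f-m_i)\int_0^{\Dt/2}\frac{z^{2\Delta-d-1}\,\dd z}{1-m_fz^d}\,.
\label{exact}
\end{equation}
No expansion has been made here.

To extract the fast limit, let $\mu_{i,f}=m_{i,f}(\Dt/2)^d$. For small $\mu_f$
we have $\phi_*=O(\mu_f^{1/2})$, and $\Lambda_\phi=1+O(|\phi|^\gamma)$ by
eq.~\eqref{super}. Then eq.~\eqref{exact} reads
$2\nu g^2\le(\mu_f-\mu_i)(1+C\mu_f^{\gamma/2})$. Suppose $g$ and $\mu_i$ are
small. Either $\mu_f-\mu_i\ge2\nu g^2$, or else $\mu_f<\mu_i+2\nu g^2$ is small
and this inequality applies. In both cases
\begin{equation}
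m_f-m_i\ \ge\ 2\nu\left(\frac2{\Dt}\right)^{2\nu}\Dl^2\,
\Bigl[1-C\,(g^2+\mu_i)^{\gamma/2}\Bigr]\,.
\label{lower}
\end{equation}
For $m_i=0$, this is the lower bound in eq.~\eqref{main}.

To see whether the bound can be attained, we turn to the linearized theory about
the vacuum. Let $D_\pm=w(\partial_w\pm\partial_t)$. The scalar equation is
$L\phi=0$, with
\begin{equation}
L=w^2(\partial_w^2-\partial_t^2)-(d-1)\,w\partial_w+a\Delta\,.
\end{equation}
With $\hat\lambda=\int\lambda\,e^{i\omega t}\dd t$ and $x=\omega w$, its retarded
solution for $\omega>0$ is
\begin{equation}
\hat\phi_\lin=\frac{i\pi}{2^\nu\Gamma(\nu)}\,w^a\,x^\nu H^{(1)}_\nu(x)\,
\hat\lambda(\omega)\,.
\label{philin}
\end{equation}
At leading order $Y$ is $Y_\lin=(a-D_-)\phi_\lin$. The energy is the flux across
any ray with $u\ge\Dt$. Evaluating it as $u\to\infty$, with the asymptotic form
of the Hankel function, gives the spectral integral of \cite{ds}:
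\begin{equation}
m_\lin=\int w^{-d}\,Y_\lin^2\,\frac{\dd w}w
=\frac{2^{1-2\nu}}{\Gamma(\nu)^2}\int_{-\infty}^\infty\dd\omega\,
|\omega|^{2\nu-1}\left|\int\dot\lambda\,e^{i\omega t}\dd t\right|^2 .
\label{mlin}
\end{equation}
Now take the profile
\begin{equation}
\dot\lambda_*(t)=\Dl\,\frac{\Gamma(2\nu+1)}{\Gamma(\nu+\frac12)^2}\,
\frac{[\,t(\Dt-t)\,]^{\nu-1/2}}{\Dt^{2\nu}}\,,\qquad 0<t<\Dt\,.
\label{opt}
\end{equation}
Ramps of this form are the classical minimizers of Riesz energies on an
interval. They were recently used by Xia, Nazir and Miller \cite{xnm} to minimize
work fluctuations in weakly driven boundary CFT's. The Fourier transform of
$\dot\lambda_*$ has modulus
$|\Dl|\,\Gamma(\nu+1)\,(4/\omega\Dt)^\nu|J_\nu(\omega\Dt/2)|$. Using
$\int_0^\infty J_\nu^2\,\dd x/x=1/(2\nu)$, we find
\begin{equation}
m_\lin[\lambda_*]=2\nu\,(2/\Dt)^{2\nu}\,\Dl^2\,,
\label{mopt}
\end{equation}
which matches eq.~\eqref{lower}. However, $\lambda_*$ starts with
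$\kappa=\nu+\frac12$, just outside the range allowed in \cite{bmv}. To complete
the proof of eq.~\eqref{main}, we need better control of the backreaction.

Our second result provides it. Let $\frac d2<\Delta<d$, start from the vacuum,
and set $\epsilon^2=m_\lin\,\Dt^d$. There is an $\epsilon_0>0$, independent of
the protocol, such that for $\epsilon\le\epsilon_0$ the full equations have a
regular solution in the triangle $0\le v<u\le2\Dt$, and
\begin{equation}
\left|\frac{m_f}{m_\lin}-1\right|\le C\,\epsilon^\gamma\,.
\label{uniform}
\end{equation}
We first construct the solution and then evaluate its energy. The construction
solves for the metric by integrating along light rays, as in \cite{chr}. Local
solutions with boundary sources were constructed in \cite{hw} for spherical
symmetry, $d=3$ and $\nu<1$. Here we need all relevant dimensions, and estimates
which involve nothing about the source except $\epsilon$.

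Set $\Dt=1$ and $s=\nu+\frac12$. Switch the source off between $t=3$ and $t=4$ in
a fixed smooth way, which does not affect the triangle. In eq.~\eqref{mlin},
$\dot\lambda$ is supported in $[0,1]$, so the Poincar\'e inequality gives
$\|\dot\lambda\|_{H^{s-1}}\le C\epsilon$. The truncated source therefore has
$\|\lambda\|_{H^s}\le C\epsilon$, and $|\Dl|\le C\epsilon$. Write $z=w\zeta$ and
$n=-2z_v$, so that $\Omega^2=ne^{-\chi}/z^2$ and $D_-y=-n/\zeta$. On the strip
$0<w\le1$, we solve
\begin{align}
\chi&=\int_0^wF\,\frac{\dd\xi}\xi\,,\qquad F\equiv\frac\zeta n\,(D_-\phi)^2\,,
\label{i1}\\
f-1&=\zeta^d\int_w^1\left(\frac w\xi\right)^d\zeta^{-d}
\left[d\,\frac n\zeta\,(U-1)-fF\right]\frac{\dd\xi}\xi\,,
\label{i2}\\
\ln n&=-d\int_0^w\frac{e^{-\chi}}\zeta\,(U-f)\,\frac{\dd\xi}\xi\,,
\label{i3}\\
\zeta&=\frac1w\int_0^wn\,\dd\xi\,,
\label{i4}\\
L\phi&=N\equiv\frac{d-1}2\left[\Bigl(\frac{fe^{-\chi}}\zeta-1\Bigr)D_-\phi
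+\Bigl(\frac n\zeta-1\Bigr)D_+\phi\right]+a\Delta\,\phi
-\frac d2\,\frac{ne^{-\chi}}{\zeta^2}\,U_\phi\,.
\label{i5}
\end{align}
The integrands are evaluated at depth $\xi$, on the ingoing ray through the
given point in eq.~\eqref{i3} and on the outgoing ray otherwise.

A solution with $\phi=0$ for $v\le0$ solves all the field equations in the
triangle. Indeed, eq.~\eqref{i4} gives $n=-2z_v$, and then eqs.~\eqref{i1} and
\eqref{i2} are eq.~\eqref{radial}. For $u\le2$, the endpoint $\xi=1$ lies in the
vacuum region, where $f=1$. Further, eqs.~\eqref{radial} and \eqref{i3} give
\[
\partial_v(fe^{-\chi})=\frac{d\,n}{2z}\,e^{-\chi}(U-f)=2z_{uv}\,.
\]
Since $fe^{-\chi}$ and $2z_u$ agree at the boundary, they agree everywhere. Thus
the first equation of \eqref{ray} and both equations \eqref{wave} hold. The
Bianchi identity then gives the transverse Einstein equation. It also shows that
$r^{d-1}$ times the $uu$ constraint is independent of $v$, and this constraint
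vanishes in the vacuum region.

At depth $w$, the field inherits the regularity of the source only at
frequencies below $1/w$. Accordingly, for a function $A(t)$ we define
\begin{equation}
\|A\|_w^2=\int\dd\omega\,\frac{\br{\omega}^{2s}}{\br{w\omega}^{2s}}\,|\hat A|^2\,,
\qquad |A|_w=\|A\|_w+\|A\|_{L^\infty}\,,
\end{equation}
where $\br{x}=\sqrt{1+x^2}$. If a constant is added to $A$, we add its modulus
to $|A|_w$. These norms are invariant under time translations, and
\begin{equation}
\|A\|_\xi\le\|A\|_w\le(\xi/w)^s\,\|A\|_\xi\qquad\text{for } w\le\xi\,.
\label{compare}
\end{equation}
Up to constants, $\|A\|_w$ is the least value of
$\|A_<\|_{H^s}+w^{-s}\|A_>\|_{L^2}$ over all splittings $A=A_<+A_>$, and the
splitting at frequency $1/w$ achieves it. Because $s>\frac12$, the space $H^s$
is an algebra of bounded functions and is preserved by smooth maps which fix
zero \cite{taylor}. Writing $cA=c_<A_<+c_>A_<+cA_>$ therefore gives
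\begin{equation}
\|cA\|_w\le C\,|c|_w\,\|A\|_w\,.
\label{product}
\end{equation}
Similarly, a smooth function of $c$ differs from the same function of $c_<$ by
$O(|c_>|)$. Together with eq.~\eqref{product}, this shows that smooth functions
act as Lipschitz maps for $|\cdot|_w$ near zero, uniformly in $w$. We measure the
scalar and the metric by
\begin{equation}
[\phi]=\sup_w\,w^{-a}\!\!\sum_{\mathcal D\in\{1,D_+,D_-,D_+D_-\}}\!\!
\|\mathcal D\phi\|_w\,,\qquad
[h]=\sup_w\,w^{-a}\bigl(|\chi|_w+|f-1|_w+|n-1|_w+|\zeta-1|_w\bigr)\,.
\end{equation}
The first norm controls $w\partial_t\phi$, and
$\int\br{w\omega}^{2s-2}\br{\omega}^{-2s}\dd\omega\le C$. So the Cauchy--Schwarz
inequality also gives $|\phi|_w\le Cw^a[\phi]$.

Two estimates are needed. The first concerns the retarded solution of
$L\phi=N$ with no source, taking $N=0$ for $w>1$. For $\omega>0$ it is
\begin{equation}
\hat\phi(w)=\int_0^1\mathcal G\,\hat N(\xi)\,\frac{\dd\xi}\xi\,,\qquad
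\mathcal G=-\frac{i\pi}2\left(\frac w\xi\right)^{d/2}
J_\nu\bigl(\omega\min(w,\xi)\bigr)\,H^{(1)}_\nu\bigl(\omega\max(w,\xi)\bigr)\,.
\end{equation}
We have $|J_\nu(x)|\le Cx^\nu\br{x}^{-s}$ and
$|H^{(1)}_\nu(x)|\le Cx^{-\nu}\br{x}^{s-1}$, and $D_\pm$ costs a factor
$\br{\omega w}$. Hence for $\mathcal D\in\{1,D_\pm\}$, with
$\varrho=\br{\omega w}/\br{\omega\xi}$,
\begin{equation}
|\mathcal D\mathcal G|\le C\,(w/\xi)^a\,\varrho^{\,s}\quad(\xi<w)\,,\qquad
|\mathcal D\mathcal G|\le C\,(w/\xi)^\Delta\,\varrho^{\,1-s}\quad(\xi>w)\,.
\end{equation}
Note that $\varrho$ lies between $1$ and $w/\xi$. The first bound therefore
holds for $\xi>w$ as well. Moreover, both are at most
$Cw^\sigma\xi^{-(d+1)/2}$, where
\[
\sigma=\min\Bigl(\Delta,\frac{d+1}2\Bigr)>\frac d2\,.
\]
Minkowski's inequality now gives
\begin{align}
w^{-a}\,\|\mathcal D\phi\|_w&\le C\int_0^1\xi^{-a}\,\|N\|_\xi\,\frac{\dd\xi}\xi\,,
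\label{g1}\\
w^{-\sigma}\,\|\mathcal D\phi\|_{L^2}&\le
C\int_0^1\xi^{-(d+1)/2}\,\|N\|_{L^2}\,\frac{\dd\xi}\xi\,.
\label{g2}
\end{align}
Here and below, $L^2$ norms are taken over time at fixed depth. The term
$D_+D_-\phi=D_-\phi+w^2(\partial_w^2-\partial_t^2)\phi$ is bounded using the
equation itself. The same Bessel bounds, applied to eq.~\eqref{philin}, give
$[\phi_\lin]\le C\epsilon$.

The second estimate concerns the flux in eqs.~\eqref{i1} and \eqref{i2}. Let
$A=D_-\phi$, and fix a segment $\ell/2\le\xi\le\ell$ of an outgoing ray. At each
point of the segment, $A^2$ is bounded by a constant times the average of
$A^2+(D_+A)^2$ along the ingoing ray between depths $\xi/2$ and $\xi$. The
integral over the segment is thus bounded by an average over a box of size
$O(\ell)$. For any function $B(t)$, the mean square over a time $O(\ell)$ is at
most $C(\|B_<\|_{L^\infty}^2+\ell^{-1}\|B_>\|_{L^2}^2)\le C\|B\|_\ell^2$, since
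$2s>1$. Hence on every outgoing ray
\begin{equation}
\int_{\ell/2}^\ell(D_-\phi)^2\,\frac{\dd\xi}\xi\le C\,\ell^{2a}\,[\phi]^2\,.
\label{flux}
\end{equation}
Now take two fields, put $A=D_-\phi_1$ and $B=D_-\phi_2$, and regard
$R_\ell=\int_{\ell/2}^\ell cAB\,\dd\xi/\xi$ as a function of $u$. We claim that
\begin{equation}
|R_\ell|_\ell\le C\,\ell^{2a}\,[\phi_1]\,[\phi_2]\,\sup_\xi|c|_\xi\,.
\label{bilinear}
\end{equation}
The $L^\infty$ bound is eq.~\eqref{flux}. For the rest, normalize the last three
factors to one and write $AB=A_<B+A_>B_<+A_>B_>$. The first two terms are
covered by eq.~\eqref{product}. The integral of the third is $O(\ell^{2a+2s})$ in
$L^1$. It is $O(\ell^{2a})$ in $L^\infty$, because $A_>=A-A_<$ and $B_>$ also
obey eq.~\eqref{flux}. It is therefore $O(\ell^{2a+s})$ in $L^2$, which proves
the claim.

We can now iterate. Suppose $[\phi-\phi_\lin]\le\epsilon$ and $[h]\le\epsilon$.
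Split the integrals \eqref{i1} and \eqref{i2} into dyadic segments.
Eqs.~\eqref{compare} and \eqref{bilinear} show that the new $\chi$ and $f$
satisfy
\begin{equation}
|\chi|_w\le C\epsilon^2\sum_{\ell\le w}\ell^{2a}\le C\epsilon^2w^{a}\,,\qquad
|f-1|_w\le C\epsilon^2\sum_{w\le\ell\le1}\Bigl(\frac w\ell\Bigr)^{d-s}\ell^{2a}
\le C\epsilon^2w^a\,,
\end{equation}
where we used $d-s-a=\frac{d-1}2>0$. Insert the new $f$ in eq.~\eqref{i3}, and
then the new $n$ in eq.~\eqref{i4}. This gives the same bound for $n-1$ and
$\zeta-1$. Finally $\|N\|_w\le C\epsilon^2w^{2a}$ by eq.~\eqref{product}, so the
integral in eq.~\eqref{g1} converges. This is where the relevance of the
operator, $a>0$, is used. The new fields thus obey
\begin{equation}
[\phi-\phi_\lin]+[h]\le C\epsilon^2\,.
\label{close}
\end{equation}
With this order of substitution, each output is at least quadratic in the
inputs. The same estimates applied to differences therefore give a Lipschitz
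constant $C\epsilon$. For small $\epsilon$ the iteration is a contraction, and
its fixed point satisfies eq.~\eqref{close}. The iteration preserves $\phi=0$
for $v\le0$, since $\mathcal G$ is retarded.

The fixed point depends smoothly on $\lambda\in H^s$, and the construction
commutes with time translations. For a smooth protocol, all time derivatives of
the solution then have finite norms, and the equations give smoothness in $w$.
The usual recursion near the boundary \cite{ren} applies: $\phi\simeq\lambda w^a$,
and all terms in $\phi$ below order $w^\Delta$ are local in the source. The
constants in that expansion depend on the protocol, so we use it only to know
that certain quantities are finite.

It remains to evaluate the energy, for which we use the rays $1<u<2$. Let
$\Phi(y)$ be the static flow with the final coupling, defined by
$\Phi'=-\beta(\Phi)$ and $r^a\Lambda(\Phi)=\Dl$. Put
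\begin{equation}
q=\phi-\Phi\,,\qquad Q=|q|+|D_+q|+|D_-q|\,.
\end{equation}
The source is constant at the ends of these rays, so $Q=O(w^\Delta)$, though not
yet uniformly in the protocol. By eq.~\eqref{wave},
$\Box\Phi=d\,U(\phi)\,\Phi'+f\,\Phi''$. By eq.~\eqref{super},
$d\,U(\Phi)\,\Phi'+W(\Phi)^2\Phi''=-\frac d2U_\phi(\Phi)$. Therefore
\begin{equation}
\Box q=-\frac d2\bigl[U_\phi(\phi)-U_\phi(\Phi)\bigr]
-d\,\bigl[U(\phi)-U(\Phi)\bigr]\Phi'
-\bigl[W(\phi)^2(1-mz^d)-W(\Phi)^2\bigr]\Phi''\,.
\end{equation}
Each of $\phi$, $\Phi$, $\Phi'$ and $\Phi''$ is $O(\epsilon w^a)$, and the
metric obeys eq.~\eqref{close}. Hence, pointwise,
\begin{equation}
|Lq|\le C\epsilon\,w^a\,(Q+mz^d)\,.
\label{lq}
\end{equation}
Also $Y=q'+\beta(\phi)-\beta(\Phi)$, so $|Y|\le CQ$. Eq.~\eqref{flux} gives
$\int(Y^2+\beta^2)\,\dd y\le C\epsilon^2$, so the solution of eq.~\eqref{mono} is
\begin{equation}
m=\bigl[1+O(\epsilon^2)\bigr]\int_w^1\xi^{-d}\,Y^2\,\frac{\dd\xi}\xi\,.
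\label{mint}
\end{equation}

Fix a smooth bump $\theta_0(u)\ge0$ supported inside $(1,2)$. Let
$\theta=\theta_0^k$ with $k=d+1$, normalized so that $\int\theta^2\dd u=1$. Then
$|\theta_u|\le C\theta^{1-1/k}$. The quantity
$Z=\sup_ww^{-\sigma}\|\theta Q\|_{L^2}$ is finite. We claim that
\begin{equation}
\|Q\|_{L^2(1<u<2)}\le E\quad\text{and}\quad
\|\theta Lq\|_{L^2}\le E'w^{a+\sigma}\ \text{ for all } w
\qquad\Longrightarrow\qquad Z\le C(E+E')\,.
\label{local}
\end{equation}
To prove this, apply eq.~\eqref{g2} to $\theta q$, cut off smoothly between
$w=\frac12$ and $w=1$. This function has no source and has compact support in
time, so it is the retarded solution of its own equation. The region
$w\ge\frac12$ contributes $C(E+E')$. The term $\theta Lq$ contributes $CE'$,
since $a+\sigma>\frac{d+1}2$. The remaining term is the commutator
$[L,\theta]q=w\theta_u\bigl(2D_-q-(d-1)q\bigr)$. By H\"older's inequality, its
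$L^2$ norm is at most
\[
C\,w^{1+\sigma(1-1/k)}\,Z^{1-1/k}E^{1/k}\,,
\]
and this power of $w$ also exceeds $\frac{d+1}2$. The same expression bounds
$D_+(\theta q)-\theta D_+q=2w\theta_uq$. Thus
$Z\le C(E+E'+Z^{1-1/k}E^{1/k})$, and Young's inequality gives
eq.~\eqref{local}.

We use this twice. By eq.~\eqref{flux}, the integral of $Y^2\,\dd\xi/\xi$ over a
dyadic segment is at most $C\epsilon$ times its own square root. So
eq.~\eqref{mint} gives
\[
\|\theta\,mz^d\|_{L^2}\le C\epsilon Z\sum_{\ell\ge w}(w/\ell)^d\,\ell^\sigma
\le C\epsilon Z\,w^\sigma\,.
\]
By eq.~\eqref{lq}, we may then take $E=C\epsilon$ and $E'=C\epsilon Z$ in
eq.~\eqref{local}. For small $\epsilon$ this yields $Z\le C\epsilon$. Next,
apply eq.~\eqref{local} to $q-q_\lin$, where $q_\lin=\phi_\lin-\Dl\,w^a$ obeys
$Lq_\lin=0$. Now $E'=C\epsilon^2$. Also $E=C\epsilon^{1+\gamma}$, by
eq.~\eqref{close} and because $\Phi-\Dl\,w^a$ and its $D_\pm$ derivatives are
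$O(\epsilon^{1+\gamma})$. Since
\[
Y=\bigl[a+O(\epsilon^\gamma)\bigr]q-\bigl[1+O(\epsilon^2)\bigr]D_-q\,,\qquad
Y_\lin=(a-D_-)\,q_\lin\,,
\]
we conclude that
\begin{equation}
\|\theta\,(Y-Y_\lin)\|_{L^2}\le C\epsilon^{1+\gamma}\,w^\sigma\,.
\end{equation}
Both $m_f$ and $m_\lin$ are independent of $u$ by energy conservation. Average
eq.~\eqref{mlin} and the $w\to0$ limit of eq.~\eqref{mint} over $u$, with weight
$\theta^2$. As $2\sigma>d$, the radial integral converges, and the triangle
inequality gives $|\sqrt{m_f}-\sqrt{m_\lin}|\le C\epsilon^{1+\gamma}$. Since
$m_\lin=\epsilon^2$, this proves eq.~\eqref{uniform}.

We can now complete the proof of eq.~\eqref{main}. By compressing $\lambda_*$
slightly and mollifying it, we obtain protocols of duration $\Dt$ whose $m_\lin$
is arbitrarily close to eq.~\eqref{mopt}. They have $\epsilon=O(g)$, so
eq.~\eqref{uniform} gives the upper bound which matches eq.~\eqref{lower}.

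Eq.~\eqref{uniform} also settles how abruptly the source may be turned on. Take
a profile which is smooth except at its endpoints, where $\lambda$ and
$\Dl-\lambda$ vanish as $t^\kappa$ and $(\Dt-t)^\kappa$. Its Fourier transform
decays as $\omega^{-\kappa-1}$, so $m_\lin$ is finite precisely when
$\kappa>\nu$. In that range $\epsilon=O(g)$, with a constant depending on the
profile but not on the scale over which the corners are mollified. The bulk
solutions converge as this scale shrinks, and the work is given by
eq.~\eqref{mlin} with relative error $O(g^\gamma)$. This includes the window
$\nu<\kappa\le\nu+\frac12$ excluded in \cite{bmv}. For $\kappa<\nu+\frac12$ the
gradient $\phi_v\sim v^{\kappa-\nu-1/2}$ is unbounded at the front, but the
metric in eqs.~\eqref{i1}--\eqref{i4} depends only on integrals of its square.

The range $\kappa>\nu$ cannot be enlarged. For $\kappa\le\nu$, the value of
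$m_\lin$ diverges as the mollification is removed. However small $g$ may be, at
some intermediate stage $\epsilon=\epsilon_0$. There eq.~\eqref{uniform} gives
$m_f$ of order $\Dt^{-d}$, which exceeds the scaling law by a factor of order
$1/g^2$.

To summarize, the scaling $\Dl^2/\Dt^{2\Delta-d}$ is the least possible cost of a
fast holographic quench, and no homogeneous protocol, however strong, avoids it.
The coefficient in eq.~\eqref{main} depends only on $d$, $\Delta$ and the
normalization of the operator. It is attained by the ramp \eqref{opt}. For any
other protocol, the linearized formula is accurate whenever its own prediction
for $m_f$ is small compared to $\Dt^{-d}$.

The lower bound extends to an exactly marginal coupling, for which $U=W=1$ and
$a=\beta=0$. Then $Y=\phi'$, and eq.~\eqref{cs} with $c=0$ is eq.~\eqref{exact}
with $K=1$. Starting from the vacuum, the integral is elementary, and we find at
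every amplitude
\begin{equation}
m_f\ge\left(\frac2{\Dt}\right)^d\Bigl(1-e^{-d\,\Dl^2}\Bigr)\,.
\end{equation}
A second bound is stronger at large amplitude. On the last ray,
eq.~\eqref{mono} reads $m_v=r^df\phi_v^2/y_v$, while eq.~\eqref{delay} gives
$y_v\le rf/2$. Hence $m_v\ge2r^{d-1}\phi_v^2\ge2m^{(d-1)/d}\phi_v^2$. Integrate
from $v=0$ to $v=\Dt$, and let $T=d\,m^{1/d}/(4\pi)$ be the temperature of the
black brane with mass parameter $m$. Then
\begin{equation}
T_f-T_i\ \ge\ \frac1{2\pi}\int_0^{\Dt}\phi_v^2\,\dd v\ \ge\
\frac{\Dl^2}{2\pi\,\Dt}\,.
\end{equation}
This has the form of the thermodynamic length bounds known for slow driving
\cite{length}, but here it holds at every rate.

Some cases are left open. We have proved that the bounds are sharp only for
relevant operators, in the fast limit and starting from the vacuum. We do not
expect eq.~\eqref{exact} to be saturated at $g\sim1$, since eq.~\eqref{depth}
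discards the time delay. We have not treated the endpoint $\Delta=\frac d2$,
where a logarithm replaces the power of $\Dt$, or spatially varying protocols.

It is also natural to ask whether eq.~\eqref{main} survives at finite central
charge. Within linear response it does, because eq.~\eqref{mlin} is fixed by the
two-point function of the operator. Our exclusion of nonperturbative shortcuts,
however, rests on the monotonicity of $m$ along a bulk light ray. We do not know
a substitute for this property in a general CFT.

\end{document}
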